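\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Gaussian bounds via the maximum principle]{Gaussian heat kernel upper
bounds via the maximum principle on a slit half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulhon and Sikora showed that Davies-Gaffney estimates turn on-diagonal bounds
into precise complex time Gaussian bounds, for heat kernels and for kernels of
analytic families of operators. We prove their theorem, with the same constants,
by a single application of the maximum modulus principle. Their assumption of
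uniform boundedness on $L^2$ is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An upper bound for a heat kernel $p_t(x,y)$ on the diagonal $x=y$ can very often
be upgraded to a bound which decays like a Gaussian in the distance $d(x,y)$. For
real time this has been proved by Davies's exponential perturbations
\cite{Da, DP, Co}, by Grigor'yan's integrated maximum principle \cite{Gr1}, and by
Sikora's wave equation method \cite{Si1, Si2}. Davies \cite{Da, Da1} extended such
bounds to times in $\C_+=\{z\in\C\colon \Re z>0\}$ with the help of the
Phragm\'en-Lindel\"of theorem.

Coulhon and Sikora \cite{CS} discovered that complex analysis can perform the
upgrade itself, starting only from the $L^2$ estimate of Davies and Gaffney
\cite{Ga, Da2}. They obtain the exact constant $4$ in the exponential for all
$z\in\C_+$, and they need neither positivity nor the semigroup property. Their
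result is used for instance in \cite{BCS, Pe}, and related Phragm\'en-Lindel\"of
arguments appear in \cite{Me, HL}. The purpose of this note is to give a simpler
proof. Throughout we abbreviate
\[
\rho=\rho(z,x,y)=\Re\frac{d^2(x,y)}{4z}.
\]
On manifolds, the two model statements are the following.

\begin{theorem}\label{A}
Let $M$ be a complete Riemannian manifold whose heat kernel satisfies
$p_t(x,x)\le Kt^{-D/2}$ for all $t>0$ and $x\in M$, where $K,D>0$. Then
\begin{equation}\label{gauss}
|p_z(x,y)|\le eK(\Re z)^{-D/2}\max\{1,\rho\}^{D/2}e^{-\rho},
\quad\forall\, z\in\C_+,\ x,y\in M.
\end{equation}
\end{theorem}

\begin{theorem}\label{B}
Let $M$ be a complete Riemannian manifold whose heat kernel satisfies
$|p_z(x,y)|\le K|z|^{-D/2}$ for all $z\in\C_+$ and $x,y\in M$, where $K,D>0$. Then
\begin{equation}\label{gauss2}
|p_z(x,y)|\le K|z|^{-D/2}e^{-\rho},\quad\forall\, z\in\C_+,\ x,y\in M.
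\end{equation}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{CS}, where $1+\rho$ stands in place of
$\max\{1,\rho\}$ and \eqref{gauss2} carries an extra factor $e$. In Section~\ref{main}
we prove them for analytic families on metric measure spaces, together with the
version for doubling on-diagonal bounds.

Let us explain where the simplification lies. Tested on approximate point masses,
the Davies-Gaffney estimate gives the right Gaussian factor, but only for real
time, and with a constant $A$ which blows up as the test functions concentrate. One
has to leave the real axis and to get rid of $A$. In \cite{CS} this takes four
applications of the Phragm\'en-Lindel\"of theorem, in three successive stages, in
the variable $\zeta=1/z$. Two quadrants give boundedness in a half-plane, that
half-plane replaces $A$ by a uniform $L^2$ bound, and a last application replaces the $L^2$
bound by the on-diagonal one.

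We use the real axis only along a remote ray $[R,\infty)$, and we multiply by
\[
A^{(1-\zeta/R)^{4/3}-1},
\]
which is analytic off that ray. Its modulus is at most $1/A$ on the ray and at most
$1$ on the imaginary axis, and it decays faster than any exponential in the right
half-plane. So the ordinary maximum principle applies at once. As $R\to\infty$ the
multiplier tends to $1$, and $A$ disappears. There are no intermediate bounds, and
no other result of complex analysis is needed.

The variable $1/z$, the weight $z^D$ and the use of test functions on shrinking
balls are taken from \cite{CS}; see also \cite{Da1, Si2}. The statement of
Lemma~\ref{slit} is classical \cite[Theorem~6.2.4]{Bo}, and the general idea of
damping by an auxiliary function is that of Phragm\'en and Lindel\"of \cite{PL}.
Our contribution is the one-step argument with the slit and the above multiplier,
which we have not found in the literature.

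\section{A maximum principle on a slit half-plane}\label{mp}

\begin{lemma}\label{slit}
Let $u$ be analytic near the half-plane $\Re\zeta\ge0$, with $|u|\le1$ on this
half-plane. Suppose that, for some $A>1$ and $\gamma>0$,
\[
|u(\xi)|\le Ae^{-\gamma\xi},\quad\forall\,\xi\ge0.
\]
Then $|u(\zeta)|\le e^{-\gamma\Re\zeta}$ whenever $\Re\zeta\ge0$.
\end{lemma}

\begin{proof}
The principal branch of $(1-\eta)^{4/3}$ is analytic off $[1,\infty)$. Its real part
\[
h(\eta)=|1-\eta|^{4/3}\cos\tfrac{4\theta}{3},\qquad \theta=|\arg(1-\eta)|\in[0,\pi],
\]
is continuous on all of $\C$, with $h(0)=1$. It has three properties.
\begin{itemize}
\item[(a)] $h\le0$ on $[1,\infty)$, since $\cos\frac{4\pi}3<0$.
\item[(b)] $h\le1$ on $i\R$, since $h(\pm is)=\Re(1+is)^{4/3}$ has derivative
$-\frac43\Im(1+is)^{1/3}\le0$ for $s\ge0$.
\item[(c)] $h(\eta)\le-\frac13|\eta|^{4/3}$ for large $\eta$ with $\Re\eta\ge0$, since
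then $\theta\ge\frac\pi2-o(1)$, and $\cos\frac{4\theta}3\le-\frac12$ on
$[\frac\pi2,\pi]$.
\end{itemize}
For $R>0$, consider the continuous function
\[
\Phi(\zeta)=|u(\zeta)|\,e^{\gamma\Re\zeta}A^{h(\zeta/R)-1},\qquad \Re\zeta\ge0 .
\]
It is at most $1$ on $[R,\infty)$ by (a), at most $1$ on $i\R$ by (b), and it tends
to $0$ at infinity by (c). On the slit half-plane $\C_+\setminus[R,\infty)$ it is the
modulus of an analytic function. A maximum larger than $1$ would be attained in this
domain, and would force $\Phi$ to be constant there, contradicting its decay. Hence
$\Phi\le1$. Now fix $\zeta$ and let $R\to\infty$, so that $h(\zeta/R)\to1$.
\end{proof}

We shall use the lemma in the time variable. For $\sigma>0$, let $\Delta_\sigma$ be
the disc
\[
\Delta_\sigma=\{z\in\C_+\colon \Re(1/z)\ge\sigma\}.
\]

\begin{coro}\label{disc}
Let $G$ be analytic on $\C_+$ and let $B,\gamma,\sigma>0$. If $|G|\le B$ on
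$\Delta_\sigma$ and $G(t)=O(e^{-\gamma/t})$ as $t\downarrow0$, then
\[
|G(z)|\le B\exp\Big(\gamma\sigma-\Re\frac\gamma z\Big),\quad\forall\, z\in\Delta_\sigma.
\]
\end{coro}

\begin{proof}
Apply Lemma~\ref{slit} to $u(\zeta)=B^{-1}G\big(1/(\sigma+\zeta)\big)$.
\end{proof}

\emph{Remark:} The following picture is not used below, but it explains why $A$
disappears, and it makes precise the analogy with complex interpolation pointed out
in \cite{CS}. The map $\tau\mapsto\zeta=R\sin\tau$ sends the strip
$0<\Re\tau<\pi/2$ onto $\C_+\setminus[R,\infty)$. The function
$|u(\zeta)e^{\gamma\zeta}|$ is bounded by $1$ on the left edge and by $A$ on the
right edge. Interpolation between the edges corresponds to the bound
$A^{2\Re\tau/\pi}$, and $\tau=\arcsin(\zeta/R)$ tends to $0$ as $R\to\infty$.

\section{Davies-Gaffney estimates and kernels}\label{dg}

Let $(M,d,\mu)$ be a metric space with a Borel measure, and let $B(x,s)$ denote its
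open balls. We assume that every ball contains a set of finite positive measure.
This is implicit in \cite{CS}, since otherwise an operator does not determine the
values of its continuous kernel.

An \emph{analytic family} is a family $\{\Psi(z)\colon z\in\C_+\}$ of bounded
operators on $L^2(M,d\mu)$ such that $\langle\Psi(z)f_1,f_2\rangle$ is analytic in $z$
for all $f_1,f_2$. It satisfies the \emph{Davies-Gaffney estimate} if
\begin{equation}\label{DG}
|\langle\Psi(t)f_1,f_2\rangle|\le\exp\Big(-\frac{d^2(U_1,U_2)}{4t}\Big)\|f_1\|_2\|f_2\|_2
\end{equation}
for all $t>0$, all open sets $U_1,U_2$ and all $f_i\in L^2(U_i,d\mu)$. We impose no
bound on $\|\Psi(z)\|_{2\to2}$.

As in \cite{CS}, we assume from now on that each $\Psi(z)$ has an integral kernel
$p_z$ which is continuous on $M\times M$. For $x\in M$ and $s>0$, choose
$E\subset B(x,s)$ with $0<\mu(E)<\infty$ and put $f_{x,s}=\chi_E/\mu(E)$. Then
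$\langle\Psi(z)f_{y,s},f_{x,s}\rangle$ is an average of $p_z$ over a subset of
$B(x,s)\times B(y,s)$, so that
\begin{equation}\label{avg}
p_z(x,y)=\lim_{s\to0}\langle\Psi(z)f_{y,s},f_{x,s}\rangle .
\end{equation}

We shall apply \eqref{DG} only to these functions. On a complete Riemannian manifold
one may take $E=B(x,s)$. What we need for the heat semigroup is then the well-known
inequality
\[
\int_{U_1}\int_{U_2}p_t\,d\mu\,d\mu\le\sqrt{\mu(U_1)\mu(U_2)}\,
\exp\Big(-\frac{d^2(U_1,U_2)}{4t}\Big)
\]
for bounded open sets $U_1,U_2$; see \cite{Da2, Gr}.

Every estimate of Section~\ref{main} comes from the next proposition, by a choice of the weight $w$.

\begin{proposition}\label{point}
Let $\Psi$ be an analytic family satisfying \eqref{DG}. Let $w$ be analytic and
without zeros on $\C_+$, with $\limsup_{t\downarrow0}t\log|w(t)|\le0$. Let $x\ne y$,
$\sigma>0$, and let $b$ be a positive continuous function on a neighbourhood $N$ of
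$(x,y)$ such that
\[
|w(z)p_z(x',y')|\le b(x',y'),\quad\forall\, z\in\Delta_\sigma,\ (x',y')\in N.
\]
Then
\[
|w(z)p_z(x,y)|\le b(x,y)\exp\Big(\frac{\sigma d^2(x,y)}4-\rho\Big),
\quad\forall\, z\in\Delta_\sigma.
\]
\end{proposition}

\begin{proof}
Fix $0<\gamma<d^2(x,y)/4$, and take $s$ so small that $d(x,y)-2s>2\sqrt\gamma$ and
$B(x,s)\times B(y,s)\subset N$. The analytic function
\[
G(z)=w(z)\langle\Psi(z)f_{y,s},f_{x,s}\rangle
\]
is bounded on $\Delta_\sigma$ by the supremum of $b$ over $B(x,s)\times B(y,s)$. By
\eqref{DG} and the assumption on $w$, it is $O(e^{-\gamma/t})$ as $t\downarrow0$.
Apply Corollary~\ref{disc}, let $s\to0$ using \eqref{avg}, and then let
$\gamma\to d^2(x,y)/4$.
\end{proof}

For semigroups, the required complex time bound comes from the diagonal through the
following standard inequality.

\begin{lemma}\label{cs}
Let $\Psi(z)=e^{-zL}$, with $L$ self-adjoint and non-negative. Then, with $t=\Re z$,
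\[
|p_z(x,y)|^2\le p_t(x,x)\,p_t(y,y).
\]
\end{lemma}

\begin{proof}
Since $e^{-i(\Im z)L}$ is unitary,
\[
|\langle e^{-zL}f,g\rangle|^2\le\|e^{-tL/2}f\|_2^2\,\|e^{-tL/2}g\|_2^2
=\langle e^{-tL}f,f\rangle\langle e^{-tL}g,g\rangle .
\]
Take $f=f_{y,s}$, $g=f_{x,s}$ and use \eqref{avg}.
\end{proof}

\section{From the diagonal to Gaussian bounds}\label{main}

In this section $\Psi$ is an analytic family which satisfies \eqref{DG} and has a
continuous kernel $p_z$. By the \emph{self-adjoint case} we mean that
$\Psi(z)=e^{-zL}$ with $L$ self-adjoint and non-negative. Since
$\Re(1/z)=\Re z/|z|^2$, we have for $\nu\ge0$
\begin{equation}\label{id}
|z|^\nu(\Re z)^{-\nu/2}=\big(\Re(1/z)\big)^{-\nu/2}\le\sigma^{-\nu/2},
\quad\forall\, z\in\Delta_\sigma.
\end{equation}

\subsection{Polynomial decay}

The first statement contains Theorem~\ref{A}, as well as Theorems 4.1 and 4.11 of
\cite{CS}.\footnote{Statements of \cite{CS} are numbered as in the September 2006 preprint.}

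\begin{theorem}\label{poly}
Let $K>0$ and $D\ge0$. Suppose that
\begin{equation}\label{hyp}
|p_z(x,y)|\le K(\Re z)^{-D/2},\quad\forall\, z\in\C_+,\ x,y\in M.
\end{equation}
Then \eqref{gauss} holds. Condition \eqref{hyp} is satisfied if
$\|\Psi(z)\|_{1\to\infty}\le K(\Re z)^{-D/2}$ on $\C_+$. In the self-adjoint case it is
satisfied if $p_t(x,x)\le Kt^{-D/2}$ for all $t>0$, $x\in M$.
\end{theorem}

\begin{proof}
The last two assertions follow from \eqref{avg} and Lemma~\ref{cs}. If $\rho\le1$,
then \eqref{hyp} already implies \eqref{gauss}. Otherwise $d=d(x,y)>0$ and
$z\in\Delta_\sigma$ with $\sigma=4/d^2$. By \eqref{hyp} and \eqref{id},
Proposition~\ref{point} applies with $w(z)=z^D$ and $b=K(d/2)^D$. It gives
\[
|p_z(x,y)|\le K\Big(\frac d{2|z|}\Big)^De^{1-\rho}
=eK(\Re z)^{-D/2}\rho^{D/2}e^{-\rho}.\qedhere
\]
\end{proof}

The second statement contains Theorem~\ref{B} and \cite[Theorem~4.2]{CS}.

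\begin{theorem}\label{poly2}
If $|p_z(x,y)|\le K|z|^{-D/2}$ for all $z\in\C_+$ and $x,y\in M$, then \eqref{gauss2}
holds.
\end{theorem}

\begin{proof}
We may assume $x\ne y$. Apply Proposition~\ref{point} with $w(z)=z^{D/2}$ and $b=K$,
and let $\sigma\to0$.
\end{proof}

\subsection{Doubling on-diagonal bounds}

Let $V\colon M\times(0,\infty)\to(0,\infty)$ be continuous in the first variable and
non-decreasing in the second. Assume that, for some $K'\ge1$ and $\delta\ge0$,
\begin{equation}\label{doub}
V(x,s)\le K'(s/r)^\delta\,V(x,r),\quad\forall\, s\ge r>0,\ x\in M.
\end{equation}
Write $V(x,y;r)=\sqrt{V(x,r)V(y,r)}$, which also satisfies \eqref{doub}. In the
self-adjoint case, the next two results give Theorem 4.3 and Corollary 4.4 of
\cite{CS}.

\begin{theorem}\label{doubling}
Suppose that
\begin{equation}\label{hypV}
|p_z(x,y)|\le\frac1{V(x,y;\sqrt{\Re z})},\quad\forall\, z\in\C_+,\ x,y\in M.
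\end{equation}
Then, whenever $\rho\ge1$,
\begin{equation}\label{gaussV}
|p_z(x,y)|\le\frac{eK'}{V\big(x,y;d(x,y)/2\big)}
\Big(\frac{d^2(x,y)}{4|z|}\Big)^\delta e^{-\rho}.
\end{equation}
In the self-adjoint case, \eqref{hypV} is satisfied if $p_t(x,x)V(x,\sqrt t)\le1$ for
all $t>0$, $x\in M$.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma~\ref{cs}. Put $r=d(x,y)/2>0$ and $\sigma=r^{-2}$,
so that $\rho\ge1$ means $z\in\Delta_\sigma$. On this disc
$\Re z\le1/\Re(1/z)\le r^2$. Hence \eqref{hypV}, \eqref{doub} and \eqref{id} give, for
all $z\in\Delta_\sigma$ and $x',y'\in M$,
\[
|z^\delta p_z(x',y')|\le\frac{K'r^\delta|z|^\delta(\Re z)^{-\delta/2}}{V(x',y';r)}
\le\frac{K'r^{2\delta}}{V(x',y';r)}.
\]
Apply Proposition~\ref{point} with $w(z)=z^\delta$ and with $b$ equal to the
right-hand side.
\end{proof}

\begin{coro}
Assume \eqref{hypV}, and put $\theta=\arg z$ and $\ell=\sqrt{|z|/\cos\theta}$. Then
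\[
|p_z(x,y)|\le\frac{eK'\max\{1,\rho\}^\delta}{V(x,y;\ell)\,(\cos\theta)^\delta}\,e^{-\rho},
\quad\forall\, z\in\C_+,\ x,y\in M.
\]
\end{coro}

\begin{proof}
If $\rho\ge1$, use \eqref{gaussV}, noting that $d(x,y)/2=\ell\sqrt\rho\ge\ell$ and
$d^2(x,y)/(4|z|)=\rho/\cos\theta$. If $\rho<1$, use \eqref{hypV} and \eqref{doub},
noting that $\ell/\sqrt{\Re z}=1/\cos\theta$.
\end{proof}

\subsection{Further variants}

The estimates in \cite{CS} for vector bundles, gradients, $L^p\to L^q$ norms and other
function spaces rest on three propositions about an analytic function $F$ on $\C_+$
with $F(t)=O(e^{-\gamma/t})$ as $t\downarrow0$. Each of them is an instance of
Corollary~\ref{disc}, so the same simplification applies to those estimates.
\begin{itemize}
\item For \cite[Proposition~2.2]{CS}, where $|F|\le B$ on $\C_+$, take $G=F$ and let
$\sigma\to0$.
\item For \cite[Proposition~2.3]{CS}, where $|F(z)|\le B(4\gamma/\Re z)^{\nu/2}$ on
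$\Delta_{1/\gamma}$, take $G=z^\nu F$ and $\sigma=1/\gamma$. By \eqref{id},
$|G|\le B(2\gamma)^\nu$ on $\Delta_\sigma$, and we obtain
$|F(z)|\le eB(2\gamma/|z|)^\nu e^{-\Re(\gamma/z)}$ there.
\item For \cite[Proposition~2.4]{CS}, where the previous bound is assumed for $e^gF$,
with $|e^{g(z)}|\le C\exp(c|z|^{-\beta})$ on $\Delta_{1/\gamma}$ and $\beta<1$, take
$G=z^\nu e^gF$ and $\sigma=1/\gamma$. Apply the corollary with $\gamma'<\gamma$ in place
of $\gamma$, and let $\gamma'\to\gamma$.
\end{itemize}
In the last two cases, the assumption of \cite{CS} that $F$ is bounded on $\C_+$ can be
dropped.

\begin{thebibliography}{99}

\bibitem{Bo} R.~P.~Boas. \emph{Entire functions}. Academic Press, New York, 1954.

\bibitem{BCS} S.~Boutayeb, T.~Coulhon and A.~Sikora. A new approach to pointwise heat
kernel upper bounds on doubling metric measure spaces. \emph{Adv. Math.},
270:302--374, 2015.

\bibitem{Co} T.~Coulhon. It\'eration de Moser et estimation gaussienne du noyau de la
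chaleur. \emph{J. Operator Theory}, 29(1):157--165, 1993.

\bibitem{CS} T.~Coulhon and A.~Sikora. Gaussian heat kernel upper bounds via the
Phragm\'en-Lindel\"of theorem. \emph{Proc. London Math. Soc. (3)}, 96(2):507--544,
2008. Preprint arXiv:math/0609429.

\bibitem{Da} E.~B.~Davies. \emph{Heat kernels and spectral theory}. Cambridge
University Press, Cambridge, 1989.

\bibitem{Da2} E.~B.~Davies. Heat kernel bounds, conservation of probability and the
Feller property. \emph{J. Anal. Math.}, 58:99--119, 1992.

\bibitem{Da1} E.~B.~Davies. Uniformly elliptic operators with measurable coefficients.
\emph{J. Funct. Anal.}, 132(1):141--169, 1995.

\bibitem{DP} E.~B.~Davies and M.~M.~H.~Pang. Sharp heat kernel bounds for some Laplace
operators. \emph{Quart. J. Math. Oxford Ser. (2)}, 40(159):281--290, 1989.

\bibitem{Ga} M.~P.~Gaffney. The conservation property of the heat equation on
Riemannian manifolds. \emph{Comm. Pure Appl. Math.}, 12:1--11, 1959.

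\bibitem{Gr1} A.~Grigor'yan. Gaussian upper bounds for the heat kernel on arbitrary
manifolds. \emph{J. Diff. Geom.}, 45(1):33--52, 1997.

\bibitem{Gr} A.~Grigor'yan. Estimates of heat kernels on Riemannian manifolds. In
\emph{Spectral theory and geometry (Edinburgh, 1998)}, London Math. Soc. Lecture Note
Ser., 273, 140--225. Cambridge University Press, Cambridge, 1999.

\bibitem{HL} A.~Hejna-{\L}y\.zwa. On Lipschitz spaces, semigroup transference, and heat
kernel derivative estimates in Dunkl--Schr\"odinger analysis. arXiv:2608.27714, 2026.

\bibitem{Me} K.~Merz. On complex-time heat kernels of fractional Schr\"odinger operators
via Phragm\'en-Lindel\"of principle. arXiv:2107.10228, 2021.

\bibitem{Pe} M.~A.~Perelmuter. $L^1$-analyticity of divergence-form diffusion
semigroups: four examples. arXiv:2612.11616, 2026.

\bibitem{PL} E.~Phragm\'en and E.~Lindel\"of. Sur une extension d'un principe classique
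de l'analyse. \emph{Acta Math.}, 31:381--406, 1908.

\bibitem{Si1} A.~Sikora. Sharp pointwise estimates on heat kernels. \emph{Quart. J.
Math. Oxford Ser. (2)}, 47(187):371--382, 1996.

\bibitem{Si2} A.~Sikora. Riesz transform, Gaussian bounds and the method of wave
equation. \emph{Math. Z.}, 247(3):643--662, 2004.

\end{thebibliography}
\end{document}
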